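\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\tX}{\tilde X}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title{Localization up to the end of the Lifshitz tail\\ for weakly disordered alloy-type models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study alloy-type Schr\"odinger operators on $\Z^3$ with small coupling $\lambda$ and an arbitrary exponentially decaying single site potential. We prove spectral and dynamical localization for $E\le E_c-C\lambda^4$, where $E_c=-a\lambda^2+b\lambda^3-\beta\lambda^4\log(1/\lambda)$ has explicit coefficients. We also show that the Lifshitz tail ends within $O(\lambda^4)$ of $E_c$. In higher dimensions we prove localization up to an exponentially small distance from the end of the tail.
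\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}

Weak disorder shifts the band edge of a crystal and attaches to it a thin tail of states, which are bound by rare fluctuations of the potential. In dimension $d\ge3$ the mobility edge is expected to lie where this Lifshitz tail merges with the band. In this paper we find that energy and prove localization below it for the operator
\begin{equation}\label{model}
H=H_0+\lambda V,\qquad H_0=-\tfrac12\Delta,\qquad V=\sum_{i\in\Gamma}\omega_iu_i,\qquad u_i=u(\cdot-i),
\end{equation}
on $l^2(\Z^d)$. Here $\Delta f(x)=\sum_{|e|=1}(f(x+e)-f(x))$, and $\Gamma=k_1\Z\times\dots\times k_d\Z$ is a sublattice of index $n=k_1\cdots k_d$. The Anderson model is the case $u=\delta_0$, $n=1$.

For the Anderson model with centered disorder the spectrum begins at a negative energy of order $\lambda$. Aizenman \cite{A} and Wang \cite{W} proved localization on intervals adjacent to this energy, and Klopp \cite{K2} reached energies of order $-\lambda^{7/6}$ in $d=3$. Carrying out a proposal of Spencer \cite{S}, Elgart \cite{E} used Feynman diagrams to obtain the range
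\begin{equation}\label{elgart}
E\le-G(0)\lambda^2-\lambda^{4-\nu},\qquad \nu>0,
\end{equation}
for even bounded densities, where $G=H_0^{-1}\delta_0$ and $G(0)\approx0.505$. To our knowledge this is the best range available. The energies between \eqref{elgart} and $-G(0)\lambda^2$ are singled out in \cite{E} as an open case.

If $u$ changes sign, the eigenvalues are no longer monotone in the $\omega_i$; see \cite{ESS,LPTV} for localization results in this setting. At weak disorder the closest work is that of Cao and Elgart \cite{CE}. For $d=3$ and even H\"older continuous densities they proved localization for $E\le E_0-\lambda^{4-\nu}$. Their threshold is $E_0=-2\|\hat u\|_\infty^2\lambda^2+O(\lambda^4)$ when $n=1$, and another negative multiple of $\lambda^2$ when the $u_i$ do not overlap.

We obtain the exact coefficients of $\lambda^2$, $\lambda^3$ and $\lambda^4\log\lambda$ for every $u$ and $\Gamma$, and we replace the loss $\lambda^{4-\nu}$ by $C\lambda^4$.

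\subsection{Assumptions}
\subsubsection{Randomness}
\begin{enumerate}
\item[$(\mathcal A)$] The $\omega_i$ are i.i.d. Their law $\mu$ is supported in $[-M,M]$ and has mean $0$ and variance $1$. For some $\alpha\in(0,1]$ we have $\mu(I)\le C|I|^\alpha$ for all intervals $I$.
\end{enumerate}
The law need not be even or absolutely continuous.
\subsubsection{Single site potential}
\begin{enumerate}
\item[$(\mathcal U)$] The function $u$ is real, not identically zero, and $|u(x)|\le C\e^{-c|x|}$.
\end{enumerate}
This includes both setups of \cite{CE}. The two assumptions are in force throughout.

\subsection{Notation and quantities of interest}

Positive constants $c,C$ may depend on $d,\Gamma,u,\mu$ but not on $\lambda$, and $\lambda>0$ is always sufficiently small. Functions are real unless stated otherwise, $\|\cdot\|_p$ is the $l^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\ip{x}=1+|x|$. For unit vectors $e$ we put
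\[
\nabla_ef=f(\cdot+e)-f,\qquad \D(f,g)=\tfrac14\sum_e\nabla_ef\,\nabla_eg,
\]
so that $\ip{f,H_0g}=\sum_x\D(f,g)(x)$. The spatial average of a periodic function $m$ is $[m]$. We write $\cN(A,E)$ for the number of eigenvalues of $A$ in $(-\infty,E]$, and $N(E)$ for the integrated density of states of $H$.

\paragraph{The renormalized edge.} Let $\bar u=\sum_xu(x)$ and $\mu_3=\E\,\omega_0^3$. For $d=3$ we define
\begin{gather}
E_c=-a\lambda^2+b\lambda^3-\beta\lambda^4\log\frac1\lambda,\label{Ec}\\
a=\frac1n\ip{u,G*u}>0,\qquad b=\frac{\mu_3}n\ip{u,(G*u)^2},\qquad \beta=\frac{\bar u^4}{\pi^2n^2}.\notag
\end{gather}

\begin{defn}
We say that $\Loc(E_1,t)$ holds if the following is true for $I=(-\infty,E_1-t]$. Almost surely the spectrum of $H$ in $I$ is pure point, and every eigenfunction with eigenvalue $E\in I$ satisfies $|f(x)|\le C_f\,\e^{-c\sqrt{E_1-E}\,|x|}$. Moreover,
\[
\E\sup_{s\in\R}\big|\ip{\delta_x,\e^{-isH}\mathbf 1_I(H)\delta_y}\big|\le C_\lambda\,\e^{-c_\lambda|x-y|^{1/16}}.
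\]
\end{defn}

\subsection{Main results}

\begin{thm}[Localization]\label{main}
Let $d=3$. There is a constant $C$ such that $\Loc(E_c,C\lambda^4)$ holds for all sufficiently small $\lambda$. The statement is never empty: almost surely $\inf\sigma(H)\le E_c-c\lambda^2$.
\end{thm}

The next theorem shows that this range is the whole Lifshitz tail, up to the value of $C$.

\begin{thm}[The end of the tail]\label{ids}
Let $d=3$. Then
\begin{align}
N(E_c-t)&\le C\lambda^6\e^{-c\sqrt t/\lambda^2}&&\text{for } t\ge0,\label{tailup}\\
ct^{3/2}\le N(E_c+t)&\le Ct^{3/2}&&\text{for } C\lambda^4\le t\le1.\label{band}
\end{align}
If $\bar u\ne0$, then also $N(E_c-t)\ge c\lambda^6\e^{-C\sqrt t/\lambda^2}$ for $0\le t\le c\lambda$.
\end{thm}

If $\bar u=0$ or $d\ge4$, the passage from tail to band is more abrupt, and localization holds correspondingly closer to it.

\begin{thm}\label{narrow}
Suppose that $d\ge4$, or that $d=3$ and $\bar u=0$. For a sufficiently small constant $\delta>0$, let $\ell$ be the integer part of
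\begin{equation}\label{ell}
\frac{\delta}{\lambda^4\log(1/\lambda)}\quad(d=3),\qquad \e^{\delta/\lambda}\quad(d=4),\qquad \e^{\delta\lambda^{-d/2}}\quad(d\ge5).
\end{equation}
Then there is a nonrandom energy $E_*=E_*(\lambda)$ such that $\Loc(E_*,C\ell^{-2})$ holds and
\[
N(E_*-C\ell^{-2})\le C\ell^{-2d},\qquad ct^{d/2}\le N(E_*+t)\le Ct^{d/2}\quad\text{for } C\ell^{-2}\le t\le1.
\]
\end{thm}

\subsection{Discussion}

For the Anderson model on $\Z^3$, Theorem \ref{main} gives localization for
\[
E\le-G(0)\lambda^2+\mu_3G(0)^2\lambda^3-\pi^{-2}\lambda^4\log(1/\lambda)-C\lambda^4 .
\]
For even $\mu$, Theorem \ref{ids} shows that the endpoint $-G(0)\lambda^2$ of the interval left open in \cite{E} already lies in the region where $N$ follows the free power law.

For the dipole $u=\delta_0-\delta_{e_1}$ with $n=1$, the identity $G(0)-G(e_1)=\frac13$ gives $E_c=-\frac23\lambda^2$. The threshold in \cite{CE} is $-(1+\lambda)\lambda^2$. It is pointed out there that for other potentials with $\bar u=0$ the range obtained may contain no spectrum. By Theorem \ref{main} this does not happen here.

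The exponent $\sqrt t/\lambda^2$ goes back to Halperin and Lax \cite{HaL}. For the continuum white noise Hamiltonian, whose construction requires a logarithmic counterterm as in \eqref{Ec} \cite{La}, the corresponding tail was obtained in \cite{HsL,MZ}.

Our threshold is sharp in the sense of Theorem \ref{ids}. We do not prove delocalization above $E_c+C\lambda^4$. Absolutely continuous spectrum for the Anderson model with uniform disorder has recently been announced on an interval independent of $\lambda$ \cite{O}. In Theorem \ref{narrow} the energy $E_*$ is defined implicitly, and we do not claim that the widths $\ell^{-2}$ are optimal.

\section{Outline of the proof}

We use multiscale analysis, with lengths measured in a unit $\ell$ and energies in the unit $\ell^{-2}$. To avoid any loss in Theorem \ref{main}, the initial estimate, the Wegner estimate and the induction must all be uniform in $\lambda$ in these units.

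Let $\Lambda_r(x)=\{y:|y-x|_\infty\le r\}$ be the cube of radius $r$. For $\Lambda=\Lambda_r(x)$ we put $2\Lambda=\Lambda_{2r}(x)$, and we let $H_\Lambda$ be the restriction to $l^2(\Lambda)$ of $H_0+\lambda\sum_{i\in\Gamma\cap2\Lambda}\omega_iu_i$. It differs from the restriction of $H$ by a \emph{truncation error} of norm at most $C\e^{-cr}$. Functions on $\Lambda$ are extended by zero.

\subsection{Approximate ground states}

For any $\phi$ and any finitely supported $w$,
\begin{equation}\label{gs}
\ip{\phi w,(H-E)\phi w}=\frac14\sum_{x,e}\phi(x)\phi(x+e)(\nabla_ew(x))^2+\ip{\phi\,(H-E)\phi,\,w^2}.
\end{equation}
We look for a positive $\phi$ that makes the last term harmless.

\begin{defn}
A cube $Q$ of radius $\ell$ is \emph{$E$-regular} if there is $\phi:Q\to[C_0^{-1},C_0]$ such that for all $w$ supported in $Q$
\begin{equation}\label{reg}
C_0^{-1}\|\nabla w\|^2-C_0\ell^{-2}\|w\|^2\le\ip{\phi w,(H_Q-E)\phi w}\le C_0\|\nabla w\|^2 .
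\end{equation}
Here $C_0$ is a sufficiently large constant, independent of $\lambda$.
\end{defn}

\begin{lemma}\label{L1}
Let $d=3$, and let $\ell$ be the power of two in $[\lambda^{-2},2\lambda^{-2})$. Every cube of radius $\ell$ is $E_c$-regular with probability at least $\frac12$. H\"older continuity of $\mu$ is not needed here, and the constants depend on $\mu$ only through $M$.
\end{lemma}

\begin{lemma}\label{L2}
In the setting of Theorem \ref{narrow} there is $E_*\le C\ell^{-2}$ such that every cube of radius $\ell$ is $E_*$-regular with probability at least $1-\ell^{-2d}$.
\end{lemma}

Probability $\frac12$ suffices in Lemma \ref{L1}. Regularity implies a Sobolev inequality, which is a convex condition on $\omega$, and concentration of measure then yields the following.

\begin{lemma}\label{L3}
Let $d,\ell$ be as in Lemma \ref{L1}, let $R,\tau\ge1$, and let $\Lambda$ have radius in $[\ell,R\ell]$. With probability at least $1-CR^3\e^{-c\tau}$, the operator $T=H_\Lambda-E_c+C\tau^2\lambda^4$ satisfies
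\begin{equation}\label{sob}
\ip{f,Tf}\ge c\|f\|_6^2+\lambda^4\|f\|^2\quad(f\in l^2(\Lambda)),\qquad \cN(T,t)\le C|\Lambda|t^{3/2}\quad(t>0).
\end{equation}
\end{lemma}

\subsection{Wegner estimates}

\begin{thm}\label{weg}
\textup{(a)} For every cube $\Lambda$, $E<0$ and $\epsilon>0$,
\[
\P\{\dist(E,\sigma(H_\Lambda))\le\epsilon\}\le C|\Lambda|^5(\epsilon/|E|)^\alpha .
\]
\textup{(b)} Let $\bar u\ne0$, and let $d,\ell,\Lambda$ be as in Lemma \ref{L3}. For $E\le E_c$, $\lambda^{1/8}\le\eta\le1$ and every $k$, the $k$-th eigenvalue of $H_\Lambda$ satisfies
\[
\P\{|E_k(H_\Lambda)-E|\le\eta\lambda^4\}\le CR^3\eta .
\]
\end{thm}

Part (b) is uniform in $\lambda$. Part (a) takes over when $\eta$ is so small that powers of $\lambda$ no longer matter.

\subsection{Multiscale analysis}

\begin{prop}\label{msa}
Let $\ell\in\mathbb N$, $E_1\le-\ell^{-2}$ and $K\ge1$. Suppose that for all $R\ge1$, $0<\eta\le1$, and all cubes $\Lambda,\Lambda'$ with radii in $[\ell,R\ell]$ and $2\Lambda\cap2\Lambda'=\emptyset$,
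\begin{align}
\P\{\min\sigma(H_\Lambda)<E_1-\eta^{-1}\ell^{-2}\}&\le KR^K\eta^{1/K},\label{H1}\\
\P\{\dist(\sigma_\Lambda,\sigma_{\Lambda'})\le\eta\ell^{-2}\}&\le KR^K(\eta+\ell^{-1})^{1/K},\label{H2}
\end{align}
where $\sigma_\Lambda=\sigma(H_\Lambda)\cap(-\infty,E_1]$. Then $\Loc(E_1,C\ell^{-2})$ holds. The constants $c,C$ depend on $K$ but not on $\ell$ or $\lambda$.
\end{prop}

In Section \ref{sec3} we prove the four theorems and the proposition, assuming Lemmas \ref{L1}--\ref{L3}. Section \ref{sec4} constructs the function $\phi$ of Lemma \ref{L1} and produces the coefficients in \eqref{Ec}. The lemmas are proved in Section \ref{sec5}. The appendices contain bounds on $G$ and moment inequalities.

\section{Proofs of the main results}\label{sec3}

We first collect four standard facts. Choose $\chi_j$ supported in $Q_j=\Lambda_\ell(\ell j)$, $j\in\Z^d$, with $\sum_j\chi_j^2=1$ and $|\nabla\chi_j|\le C/\ell$. Summing \eqref{gs} with $\phi=f$, $w=\chi_j$ gives, for $\Lambda$ of radius at least $\ell$,
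\begin{equation}\label{ims}
\ip{f,H_\Lambda f}\ge\sum_j\ip{\chi_jf,H_{Q_j}\chi_jf}-C\ell^{-2}\|f\|^2 .
\end{equation}
The min-max principle, applied to \eqref{ims} and to a union of non-adjacent $\Gamma$-translates of $\Lambda_r(0)$, gives
\begin{equation}\label{brack}
cr^{-d}\,\E\,\cN(H_{\Lambda_r(0)},E-C\e^{-cr})\le N(E)\le C\ell^{-d}\sup_j\E\,\cN(H_{Q_j},E+C\ell^{-2}).
\end{equation}
If $Q$ is $E$-regular, comparison with the Dirichlet Laplacian shows that
\begin{equation}\label{weyl}
H_Q\ge E-C\ell^{-2},\qquad c\ell^dt^{d/2}\le\cN(H_Q,E+t)\le C\ell^dt^{d/2}\quad(C\ell^{-2}\le t\le2).
\end{equation}
Finally, a $\Gamma$-periodic function can be written as
\begin{equation}\label{per}
m=[m]+H_0k,\qquad k\ \text{periodic},\quad\|k\|_\infty\le C\|m\|_\infty .
\end{equation}
In particular, $U=\sum_iu_i$ satisfies
\begin{equation}\label{U}
\big|\ip{f,Uf}-n^{-1}\bar u\|f\|^2\big|\le C\|f\|\|\nabla f\| .
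\end{equation}
When $\bar u\neq0$ we may assume $\bar u>0$, by changing the signs of both $u$ and $\omega$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\bar u\ne0$. We apply Proposition \ref{msa} with $E_1=E_c$ and $\ell$ from Lemma \ref{L1}. Lemma \ref{L3} gives \eqref{H1}. For \eqref{H2}, let $\eta\ge\lambda^{1/8}$ and $\tau=\eta^{-1/8}$. By \eqref{sob}, outside an event of probability $CR^3\e^{-c\tau}$, only the first $CR^3\tau^3$ eigenvalues of either cube can lie in $(-\infty,E_c]$. For each pair of indices we condition on $H_{\Lambda'}$ and use Theorem \ref{weg}(b). This bounds the probability in \eqref{H2} by $CR^9\eta^{1/4}$. Smaller $\eta$ are covered by monotonicity.

If $\bar u=0$, Theorem \ref{narrow} gives $c\lambda^6\le N(E_*+\lambda^4)\le C\lambda^6$. By Theorem \ref{ids} this forces $|E_*-E_c|\le C\lambda^4$. Hence $\Loc(E_c,C\lambda^4)$ follows from Theorem \ref{narrow}.

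For the last assertion let $\omega_-<0<\omega_+$ be the extreme points of the support of $\mu$. As $\mu$ has no atoms,
$0<\E(\omega_+-\omega_0)(\omega_0-\omega_-)=|\omega_-|\omega_+-1$.
So the centered law on $\{\omega_-,\omega_+\}$ has variance $v^2>1$. Lemma \ref{L1} for this law, normalized and with coupling $v\lambda$, provides a configuration with values $\omega_\pm$ for which $\min\sigma(H_{Q_0})\le-av^2\lambda^2+C\lambda^3$. Every neighborhood of it has positive probability, and \eqref{brack} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ids}]
Take $\ell$ from Lemma \ref{L1}. The lower bound in \eqref{band} follows from that lemma, \eqref{brack} and \eqref{weyl}.

Let $\tau_j\ge1$ be the least integer $\tau$ for which \eqref{sob} holds on $Q_j$. It has an exponential tail, and for every real $t$
\[
\cN(H_{Q_j},E_c+t+C\ell^{-2})\le C\ell^3\,(t+C\tau_j^2\lambda^4)_+^{3/2}.
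\]
Inserting this in \eqref{brack} gives \eqref{tailup} and the upper bound in \eqref{band}.

Now let $\bar u>0$. By monotonicity we may assume $\lambda^4\le t\le c\lambda$. Put $r=\lfloor t^{-1/2}/2\rfloor$ and $s=Bt/\lambda$, where $B$ is a large constant; $s$ is small if $c$ is. Under the tilted law $(1-s\omega)\mu(d\omega)$ we have $\omega_i=-s+v\tilde\omega_i$, where $v=1+O(s)$ and the $\tilde\omega_i$ are bounded, centered and of variance one. Thus $H=\tilde H-s\lambda U$, where $\tilde H$ has the form \eqref{model} and edge $E_c+O(s\lambda^2)$.

By Lemma \ref{L1}, with tilted probability at least $\frac12$ there is a unit vector $f$ supported in $\Lambda_r(0)$ with $\ip{f,\tilde Hf}\le E_c+Cs\lambda^2+Ct$. Then $\|\nabla f\|^2\le C\lambda$, so \eqref{U} gives, for large $B$,
\[
\min\sigma(H_{\Lambda_r(0)})\le E_c+Ct-cs\lambda\le E_c-2t .
\]
By the Cauchy--Schwarz inequality, the original probability of this event is at least $\frac14(1+s^2)^{-Cr^3}\ge\frac14\e^{-C\sqrt t/\lambda^2}$. Now apply \eqref{brack}.
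\end{proof}

\begin{proof}[Proof of Theorem \ref{narrow}]
The bounds on $N$ follow from Lemma \ref{L2}, \eqref{brack} and \eqref{weyl}. Put $E_1=E_*-C\ell^{-2}$ with $C$ large, so that $E_1\le-\ell^{-2}$. By \eqref{ims} and \eqref{weyl},
$\P\{\sigma_\Lambda\ne\emptyset\}\le CR^d\ell^{-2d}$.
This gives \eqref{H2}, and it gives \eqref{H1} for $\eta\ge\ell^{-2}$. For smaller $\eta$ the event in \eqref{H1} is empty, since $H_\Lambda\ge-1$. So Proposition \ref{msa} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weg}]
(a) We may assume $\epsilon\le|E|/2$. We start from an observation of Klopp \cite{K1}: since $H_0\ge0$, a normalized eigenvector $f$ with eigenvalue within $\epsilon$ of $E$ satisfies $\lambda\sum_i\omega_i\ip{f,u_if}\le E/2$. So there is $i\in\Gamma\cap2\Lambda$ with
\begin{equation}\label{slope}
|\lambda\ip{f,u_if}|>s:=c|E|/|\Lambda| .
\end{equation}
Fix $i$ and all variables except $t=\omega_i$. By Rellich's theorem the eigenvalues can be labeled as real analytic functions $z_j(t)$, $1\le j\le|\Lambda|$. The derivatives of the branches through a given eigenvalue are the eigenvalues of the compression of $\lambda u_i$ to its eigenspace. Hence \eqref{slope} implies that $|z_j(t)-E|\le\epsilon$ and $|z_j'(t)|>s$ for some $j$.

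We claim that $\{t:|z_j'(t)|>s\}$ has at most $2|\Lambda|^2+1$ components. This is clear if $z_j$ is affine. Otherwise, let $P(t,z)$ be an irreducible factor of $\det(H_\Lambda-z)$ that vanishes on the graph of $z_j$. Its degree is at most $|\Lambda|$. The polynomial $\partial_tP\pm s\,\partial_zP$ is nonzero, for otherwise $P$ would be a function of $z\mp st$ and $z_j$ would be affine. Having lower degree, it is coprime to $P$. By B\'ezout's theorem $z_j'=\pm s$ has at most $|\Lambda|^2$ solutions for each sign, which proves the claim.

On each component, the condition $|z_j-E|\le\epsilon$ defines an interval of length at most $2\epsilon/s$. We apply $(\mathcal A)$ and sum over components, $j$ and $i$.

(b) Let $s=B\eta\lambda^3$, where $B$ is a large constant. We obtain $\omega'$ from $\omega$ by replacing each $\omega_i$, independently with probability $s$, by an independent sample from $(1+\omega/M)\mu(d\omega)$. The law of $\omega_i'$ is $(1+s\omega/M)\mu(d\omega)$. Computing the second moment of the product density, we find that the total variation distance between the laws of $H_\Lambda$ and $H'_\Lambda$ is at most $Cs|\Lambda|^{1/2}\le CBR^{3/2}\eta$.

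By \eqref{U}, $H_0+\lambda U/M\ge c\lambda$. Since $\E(\omega_i'\,|\,\omega)=(1-s)\omega_i+s/M$, it follows that
\begin{equation}\label{resample}
H'_\Lambda\ge(1-s)H_\Lambda+cs\lambda+\lambda\sum_i\xi_iu_i,\qquad\xi_i=\omega_i'-\E(\omega_i'\,|\,\omega).
\end{equation}
Given $\omega$, the $\xi_i$ are independent, bounded and centered, with variance at most $Cs$.

Fix $\omega$ for which \eqref{sob} holds with $\tau=\eta^{-1/8}$. Then $\|f\|_\infty^2\le C\ip{f,Tf}$ and, by duality, $\ip{f,T^{-1}f}\le C\|f\|_1^2$. Consequently $\pm u_i\le CT$ and $u_iT^{-1}u_i\le C|u_i|$. The matrices $A_i=\lambda\xi_iT^{-1/2}u_iT^{-1/2}$ therefore satisfy
\[
\|A_i\|\le m:=C\lambda,\qquad \Big\|\sum_i\E(A_i^2\,|\,\omega)\Big\|\le Cs\lambda^2\|T^{-1}\|\le v:=CB\lambda .
\]
For independent centered symmetric matrices with these bounds, the matrix Bernstein inequality \cite{Tr} states that $\|\sum A_i\|\ge y$ has probability at most $2|\Lambda|\exp(-y^2/(2v+2my/3))$. We take $y=\lambda^{1/4}$. By \eqref{resample}, outside an event of total probability $CR^3\eta$,
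\[
H'_\Lambda\ge\Psi(H_\Lambda),\qquad\Psi(z)=(1-s)z+cs\lambda-\lambda^{1/4}(z-E_c+C\tau^2\lambda^4).
\]
The function $\Psi$ is increasing. Since $\tau^2\lambda^{1/4}\le\eta$, for large $B$ we have $\Psi(z)>z+2\eta\lambda^4$ whenever $z\le E_c$. Hence
\[
\P\{E_k(H_\Lambda)\ge E-\eta\lambda^4\}\le\P\{E_k(H'_\Lambda)>E+\eta\lambda^4\}+CR^3\eta .
\]
The total variation bound lets us replace $H'_\Lambda$ by $H_\Lambda$ on the right, and (b) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{msa}]
We follow the scheme of \cite{FS,DK}, treating the tails of $u$ as in \cite{KSS} and iterating radially as in \cite{Ch}. The usual geometric resolvent inequality would lose a power of $\ell$, and Step 2 replaces it.

Theorem \ref{weg}(a) bounds the probability in \eqref{H2} by $C(R\ell)^{6d}\eta^\alpha$. We use this for $\eta\le\ell^{-12d/\alpha}$. For larger $\eta$ we have $\ell^{-1}\le\eta^{\alpha/(12d)}$. After increasing $K$ we may thus drop $\ell^{-1}$ from \eqref{H2}.

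In this proof $|\cdot|$ is the maximum norm. Put $B_R(x)=\Lambda_{R\ell}(\ell x)$, and for a function $f$ let $F(x)=\|f\|_{l^2(B_1(x))}$. Call $x$ \emph{$(R,E,\gamma)$-good} if
\begin{equation}\label{good}
F(x)\le\e^{-\gamma R}\max_{|y-x|\le R}F(y)
\end{equation}
for every solution of $(H-E)f=0$ on $B_R(x)$, whatever values in $[-M,M]$ are given to the variables outside $B_{3R}(x)$. Otherwise $x$ is \emph{bad}.

Let $R_0$ be a large integer depending on $K$. Fix $t\in[C\ell^{-2},1]$, with $C$ large depending on $R_0$, and put
\[
I=(-\infty,E_1-t],\qquad R_{k+1}=R_k^2,\qquad\gamma_0=c\ell\sqrt t,\qquad\gamma_{k+1}=\gamma_k(1-2R_k^{-1/2}).
\]
Then $\gamma_k\ge\gamma_0/2\ge1$. We claim that for $|x-x'|>6R_k$
\begin{equation}\label{claim}
\P\{\text{for some }E\in I\text{ both }x\text{ and }x'\text{ are }(R_k,E,\gamma_k)\text{-bad}\}\le\e^{-R_k^{1/8}} .
\end{equation}

\emph{Step 1: the initial scale.} Use \eqref{H1} with $\eta^{-1}=t\ell^2/4$. With the required probability, the restriction of $H-E$ to $B=B_{R_0}(x)$ is at least $t/2$, for all $E\in I$ and all outside variables. Apply \eqref{gs} with $\phi=f$ and $w(z)=\e^{m(R_0\ell-|z-\ell x|)_+}-1$, where $m=2\gamma_0/\ell$. We get $t\|wf\|^2\le Cm^2\|(w+1)f\|^2_{l^2(B)}$. If the constant in $\gamma_0$ is small, then $\|wf\|\le\|f\|_{l^2(B)}$, which implies \eqref{good}.

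\emph{Step 2: a nonresonant cube.} Let $A$ be the restriction of $H-E$ to $B_\rho(x)$, $\rho\ge5$. Suppose that $A\ge-2\eta^{-1}\ell^{-2}$ and $\|A^{-1}\|\le4\ell^2/\eta$. We show that every solution on $B_\rho(x)$ satisfies
\begin{equation}\label{shell}
F^*(\rho):=\max_{|y-x|\le\rho}F(y)\le C\rho^d\eta^{-2}\max_{\rho-3\le|y-x|\le\rho}F(y).
\end{equation}
Let $\chi,\tilde\chi$ be piecewise linear functions of $|z/\ell-x|$. We take $\chi=1$ up to $\rho-2$ and $\chi=0$ from $\rho-1$ on. We take $\tilde\chi=1$ on $[\rho-2,\rho-1]$ and $\tilde\chi=0$ off $(\rho-3,\rho)$. Let $S=\{z:\rho-3\le|z/\ell-x|\le\rho\}$. Then
\[
\chi f=A^{-1}[A,\chi]\tilde\chi f .
\]
Put $T=A+3\eta^{-1}\ell^{-2}\ge\ell^{-2}$. The spectral theorem and \eqref{gs} give
\[
\|A^{-1}T^{1/2}\|\le C\eta^{-3/2}\ell,\qquad\|T^{1/2}\tilde\chi f\|\le C\eta^{-1/2}\ell^{-1}\|f\|_{l^2(S)} .
\]
Moreover $0\le\e^{\pm i\chi}T\e^{\mp i\chi}=T\mp i[A,\chi]+O(\ell^{-2})$, so $\|T^{-1/2}[A,\chi]T^{-1/2}\|\le C$. Multiplying the three bounds, we get $\|\chi f\|\le C\eta^{-2}\|f\|_{l^2(S)}$, and \eqref{shell} follows.

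\emph{Step 3: induction.} Let $R=R_k$, $J=\lceil2R^{1/8}\rceil$, $\eta=\e^{-\sqrt R/3}$ and $|x-x'|>6R^2$. We discard two kinds of events.

The first is that for some $E\in I$ there are $2J$ sites, all within $R^2$ of $x$ or all within $R^2$ of $x'$, that are $(R,E,\gamma_k)$-bad and pairwise more than $6R$ apart. By independence this has probability at most $2(CR^{4d}\e^{-R^{1/8}})^J$. The second consists of the events in \eqref{H1} and \eqref{H2} for the cubes $B_{jR}(x)$ and $B_{j'R}(x')$, $1\le j,j'<R$. Their total probability is at most $CR^{2K+2}\eta^{1/K}$. The sum of the two bounds is less than $\e^{-R^{1/4}}$.

Outside these events fix $E\in I$. For one of the two centers, say $x$, all these cubes have spectrum at distance at least $\eta\ell^{-2}/2$ from $E$. The truncation error $C\e^{-cR\ell}$ is below $\eta\ell^{-2}/4$, so \eqref{shell} applies for each $\rho=jR$. If all sites of the shell in \eqref{shell} are good, then
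\[
F^*(\rho)\le\e^{\sqrt R-\gamma_kR}F^*(\rho+R).
\]
In any case $F^*(\rho)\le F^*(\rho+R)$. The bad sites lie within $6R$ of fewer than $2J$ points, so they meet at most $26J$ shells. Hence
\[
F(x)\le\e^{-(\gamma_kR-\sqrt R)(R-1-26J)}F^*(R^2)\le\e^{-\gamma_{k+1}R^2}F^*(R^2),
\]
which proves \eqref{claim}.

\emph{Step 4: localization.} By the Borel--Cantelli lemma, almost surely, for each $x$ and all large $k$, the event in \eqref{claim} fails whenever $6R_k<|x-x'|\le R_k^3$. Let $f$ be a polynomially bounded solution of $Hf=Ef$ with $E\in I$ and $F(x)\ne0$. Then $x$ is bad for all large $k$, so all these $x'$ are good. For $12R_k<|y-x|\le12R_{k+1}$ we can iterate \eqref{good} $\lfloor|y-x|/(2R_k)\rfloor$ times, starting at $y$. This gives $|f(z)|\le C_f\e^{-c\sqrt t|z|}$. Spectrally almost every energy has a nonzero polynomially bounded solution \cite{Ki}, so the spectrum in $I$ is pure point. Letting $t$ run over a dyadic sequence gives the stated decay rate.

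Finally let $z\in B_1(x)$ and $z'\in B_1(x')$ with $6R_k<|x-x'|\le6R_{k+1}$, and let $f_j$ be an orthonormal basis of eigenfunctions for $I$. The sum $\sum_j|f_j(z)f_j(z')|$ is at most $1$. Outside the event in \eqref{claim}, each $f_j$ satisfies \eqref{good} at $x$ or at $x'$. The Cauchy--Schwarz and Bessel inequalities then bound the sum by $C(R_k\ell)^{d/2}\e^{-R_k}$. Taking expectations gives the dynamical bound.
\end{proof}

\section{Renormalization of the band edge}\label{sec4}

In this section $d=3$ and $\ell$ is as in Lemma \ref{L1}. The letters $r,\rho,\rho'$ denote powers of two in $[1,\ell]$. We write $\xi=\cO(s)$ if $\|\xi\|_{L^p(\P)}\le C_ps$ for every $p<\infty$, uniformly in all sites and scales. Such bounds can be added and multiplied. We put $D_i=1-\E_i$, where $\E_i$ integrates over $\omega_i$.

We shall take $\phi=\e^{X+Y}$, with $X$ linear and $Y$ quadratic in $\omega$. This exponential ansatz comes from the continuum white noise model \cite{HL,GUZ,MZ}. Estimating renormalized products through their derivatives in the noise is in the spirit of \cite{LOTT}.

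\subsection{The correctors}

Appendix \ref{appA} defines a truncated Green function $G^\ell=\sum_\rho G_\rho$, with $H_0G^\ell=\delta_0-\theta$, and the function $g=G^\ell*u$. Put $X=-\lambda\sum_i\omega_i\,g(\cdot-i)$. Hoeffding's inequality and \eqref{A1}, \eqref{A2} give
\begin{equation}\label{X}
X(x)-X(y)=\cO(\lambda|x-y|^{1/2}),\qquad\e^{|X|}=\cO(1),\qquad H_0X=-\lambda V+\cO(\lambda^4).
\end{equation}
The function $\E\,\D(X,X)$ is periodic and $O(\lambda^2)$. Its average is $n^{-1}\lambda^2\ip{g,u-\theta*u}=a\lambda^2+O(\lambda^4)$. By \eqref{per} it equals its average plus $H_0Y_{\rm per}$, with $Y_{\rm per}=O(\lambda^2)$. Put
\[
q=\D(X,X)-\E\,\D(X,X),\qquad Y=Y_{\rm per}+G^\ell*q=\sum_\rho Y_\rho,
\]
where $Y_\rho=G_\rho*q$, except that $Y_{\rm per}$ is added to $Y_1$.

\begin{lemma}\label{L4}
We have $H_0Y=\D(X,X)-a\lambda^2+\cO(\lambda^4)$, and
\begin{equation}\label{Y}
\nabla^jY_\rho=\cO(\lambda^2\rho^{1-j})\quad(j=0,1,2),\qquad D_i\nabla Y_\rho(x)=\cO(\lambda^2\rho^{1/2}\ip{x-i}^{-2}).
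\end{equation}
\end{lemma}

\begin{proof}
Let $|\varphi|\le\rho^{-2}\mathbf 1_{|x|\le C\rho}$. Then $\varphi*q(x)=\sum_{i,j}m_{ij}(\omega_i\omega_j-\delta_{ij})$, where $m_{ij}$ is symmetric and
\[
|m_{ij}|\le C\lambda^2\sum_y|\varphi(x-y)|\ip{y-i}^{-2}\ip{y-j}^{-2}.
\]
Convolution with $\ip{\cdot}^{-2}$ maps $l^{6/5}$ to $l^2$, by the Hardy--Littlewood--Sobolev inequality. Hence
\[
\|D_i(\varphi*q)(x)\|_{L^p}\le C_p\Big(\sum_jm_{ij}^2\Big)^{1/2}\le C_p\lambda^2\rho^{1/2}(\rho+|x-i|)^{-2}.
\]
By \eqref{ES}, $\varphi*q=\cO(\lambda^2)$. We apply these bounds to constant multiples of $\rho^{j-1}\nabla^jG_\rho$ and of $\ell\theta$.
\end{proof}

Let $E'=-a\lambda^2+b\lambda^3$. For $\phi=\e^{X+Y}$, direct expansion gives
\begin{equation}\label{dec}
\phi\,(H-E_c)\phi=\e^{2Y}T_1+\phi^2\,(T_2+T_3),
\end{equation}
where
\begin{align*}
T_1&=\e^X(H-E')\e^X-\tfrac12\sum_e\e^{X+X(\cdot+e)}\nabla_eY,\\
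T_2&=\beta\lambda^4\log(1/\lambda)-\D(Y,Y),\\
T_3&=-\tfrac12\sum_e\Big(\e^{\nabla_eX}\big(\e^{\nabla_eY}-1-\nabla_eY\big)-\tfrac12(\nabla_eY)^2\Big).
\end{align*}
The term $T_3$ will be small pointwise. We test $T_1$ and $T_2$ against the tent functions
\[
\psi_r(x)=\prod_{j=1}^3r^{-2}(r-|x_j|)_+ .
\]
They have sum $1$, are bounded by $r^{-3}$, and satisfy $\|\nabla^j\psi_r\|_1\le Cr^{-j}$ for $j\le2$. Moreover $\psi_1=\delta_0$ and $\psi_{2r}=\psi_r*\nu_r$, where $\nu_r$ is an even probability measure on $\{-r,0,r\}^3$. So for any $T$ and finitely supported $f$,
\begin{equation}\label{tel}
\ip{T,f}=\ip{\psi_r*T,f}+\sum_{\rho<r}\ip{\psi_\rho*T,\,f-\nu_\rho*f}.
\end{equation}

\subsection{The terms of second and third order}

\begin{lemma}\label{L5}
$\psi_r*T_1=\cO\big(\lambda^3r^{-1/2}\log(2\ell/r)\big)$.
\end{lemma}

\begin{proof}
Fix $x_0$ and put $\psi=\psi_r(\cdot-x_0)$ and $\tX=X-X(x_0)$. Near the support of $\psi$ we have $\tX=\cO(\lambda r^{1/2})$. Summation by parts gives
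\begin{equation}\label{split}
\e^{-2X(x_0)}\ip{\psi,T_1}=\ip{\psi,\,\e^{\tX}(H-E')\e^{\tX}+H_0Y}+\tfrac14\sum_e\ip{\nabla_eY,f_e},
\end{equation}
where $f_e=(\e^{\tX+\tX(\cdot+e)}-1)\nabla_e\psi$.

By \eqref{X}, for $|h|_\infty\le r$,
\[
\sum_x\|f_e(x)\|_{L^p}\le C_p\lambda r^{-1/2},\qquad\sum_x\|f_e(x+h)-f_e(x)\|_{L^p}\le C_p\lambda|h|^{1/2}r^{-1}.
\]
By \eqref{Y}, $\psi_\rho*\nabla Y_{\rho'}=\cO(\lambda^2\min(1,\rho'/\rho))$, and so $\psi_\rho*\nabla Y=\cO(\lambda^2\log(2\ell/\rho))$. Now \eqref{tel} gives the required bound for the last sum in \eqref{split}.

For the other term, write $A\approx B$ if $\ip{\psi,A-B}=\cO(\lambda^3r^{-1/2})$. A function that is $\cO(\lambda^4)$ is $\approx0$, because $r\le\ell$. Let
\[
\Phi(s)=\tfrac14(\e^{2s}-1-2s-2s^2),\qquad\text{so that}\quad\Phi''(s)=\e^{2s}-1,\quad\Phi'''(s)=2\e^{2s}.
\]
When no argument is shown, $\Phi$ and its derivatives are evaluated at $\tX$. Since $\nabla_eX$ is antisymmetric on bonds,
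\[
\sum_e\ip{\psi\Phi''',(\nabla_eX)^3}=-\tfrac12\sum_e\ip{\nabla_e(\psi\Phi'''),(\nabla_eX)^3}=\cO(\lambda^3/r+\lambda^4).
\]
Cubic terms can therefore be dropped from Taylor expansions in $\nabla_eX$. With \eqref{X} and Lemma \ref{L4} we obtain
\begin{align*}
\e^{\tX}(H-E')\e^{\tX}+H_0Y&\approx-\Phi''\,\D(X,X)+a\lambda^2\Phi''-\tfrac12b\lambda^3\Phi''',\\
H_0\Phi&\approx-\lambda V\Phi'-\Phi''\,\D(X,X).
\end{align*}
Also $H_0\Phi\approx0$, since $\|H_0\psi\|_1\le Cr^{-2}$ and $\Phi=\cO(\lambda^3r^{3/2})$. It thus remains to prove
\begin{equation}\label{goal}
-\lambda V\Phi'\approx a\lambda^2\Phi''-\tfrac12b\lambda^3\Phi'''.
\end{equation}

For given $x$ and $i$ write $\tX(x)=Z+t\omega_i$, where $t=-\lambda(g(x-i)-g(x_0-i))$ and $Z$ does not depend on $\omega_i$. By Taylor's formula,
\begin{multline*}
\omega_i\Phi'-t\Phi''-\tfrac12\mu_3t^2\Phi'''\\
=\omega_i\Phi'(Z)+t(\omega_i^2-1)\Phi''(Z)+\tfrac12t^2(\omega_i^3-2\omega_i-\mu_3)\Phi'''(Z)+\cO(\lambda^3).
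\end{multline*}
The three polynomials in $\omega_i$ on the right are centered. Multiply by $\lambda\psi(x)u(x-i)$ and sum over $i$ with $z=x-i$ fixed. By Lemma \ref{L7}, the term containing $t^j$, $j=0,1,2$, contributes
\[
\cO\big(|u(z)|\,\lambda^{1+j}r^{-3/2}(\lambda r^{1/2})^{2-j}\big)=\cO\big(|u(z)|\lambda^3r^{-1/2}\big).
\]
Summing over $z$, we find
\[
-\lambda V\Phi'\approx-\lambda\sum_iu(x-i)\big(t\Phi''+\tfrac12\mu_3t^2\Phi'''\big).
\]
Here we may omit $g(x_0-i)$ from $t$. Indeed, $\sum_i|u(x-i)g(x_0-i)|\le C\ip{x-x_0}^{-1}$, and this function has $\psi$-average at most $C/r$. What remains is $\lambda^2a(x)\Phi''-\frac12\lambda^3b(x)\Phi'''$, where
\[
a(x)=\sum_i(ug)(x-i),\qquad b(x)=\mu_3\sum_i(ug^2)(x-i).
\]
These are periodic functions whose averages are $a$ and $b$, up to $O(\e^{-c\ell})$.

By \eqref{per}, we are left to show that $\lambda^3\Phi'''H_0k\approx0$ and $\lambda^2\Phi''H_0k\approx0$ for bounded periodic $k$. The first follows by one summation by parts. For the second we use
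\[
H_0(\psi\Phi'')=\Phi''H_0\psi-2\D(\psi,\Phi'')+\psi\big(-\lambda V\Phi'''+\cO(\lambda^2)\big).
\]
Paired with $k$, the first two terms are $\cO(\lambda/r)$. In the third we replace $\Phi'''$ by $\Phi'''(Z)+\cO(\lambda)$ and use Lemma \ref{L7} as above, which gives $\cO(\lambda r^{-3/2}+\lambda^2)$. All three are $\cO(\lambda r^{-1/2})$, and \eqref{goal} follows.
\end{proof}

\subsection{The logarithmic term}

\begin{lemma}\label{L6}
$\psi_r*T_2=\cO\big(\lambda^4\log^2(2\ell/r)\big)$.
\end{lemma}

\begin{proof}
We first bound the fluctuation. For $\rho'\le\rho$ let $F=\psi_r*\D(Y_\rho,Y_{\rho'})(x_0)$. Then
\[
F-\E F=\cO\Big(\lambda^4\min\Big\{1,\ \frac{\rho'}r+\frac{\rho'}\rho,\ \sqrt{\frac\rho r}\Big\}\Big).
\]
The first bound is immediate from \eqref{Y}. The second follows from \eqref{Y} after the gradient is moved off $Y_{\rho'}$ by summation by parts. For the third, \eqref{Y} and \eqref{leib} give $D_iF=\cO(\lambda^4\rho^{1/2}(r+|x_0-i|)^{-2})$, and we use \eqref{ES}.

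For $\rho\le r$ the minimum is at most $C(\rho'/\rho)^{1/2}(\rho/r)^{1/4}$, whose sum is bounded. For $\rho>r$ it is at most $2\min(1,\rho'/r)$, whose sum is $O(\log^2(2\ell/r))$.

We turn to the mean $m=\E\,\D(Y,Y)$, a nonnegative periodic function. With $Y'=G^\ell*q$ we have $m=\E\,\D(Y',Y')+O(\lambda^4)$ and $\D(Y',Y')=Y'(q-\theta*q)-\frac12H_0(Y'^2)$. Since $Y'=\cO(1)$ and $\theta*q=\cO(\lambda^4)$,
\begin{equation}\label{mean}
[m]=\Big[\sum_yG^\ell(\cdot-y)\,\E\,q(\cdot)q(y)\Big]+O(\lambda^4).
\end{equation}
For linear forms, $\mathrm{Cov}((v\cdot\omega)^2,(v'\cdot\omega)^2)=2(v\cdot v')^2+(\E\,\omega_0^4-3)\sum_iv_i^2v_i'^2$. Let $z=x-y$ with $0<|z|\le2\ell$. Using \eqref{A3} and $\sum_{e,e'}(\partial_e\partial_{e'}|z|)^2=8|z|^{-2}$, we get
\[
\lambda^{-4}\,\E\,q(x)q(y)=\frac18\sum_{e,e'}S_{ee'}(x,y)^2+O(|z|^{-4})=\frac{\bar u^4}{4\pi^2n^2|z|^2}+O\Big(|z|^{-5/2}+\frac1{\ell|z|}\Big).
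\]
The error terms contribute $O(\lambda^4)$ to \eqref{mean}. By \eqref{A0},
\[
[m]=\frac{\bar u^4\lambda^4}{8\pi^3n^2}\,4\pi\log\ell+O(\lambda^4)=\beta\lambda^4\log\frac1\lambda+O(\lambda^4).
\]
Finally $0\le m\le n[m]$, so \eqref{per} gives $|\psi_r*m-[m]|\le Cr^{-2}\lambda^4\log\ell\le C\lambda^4\log(2\ell/r)$.
\end{proof}

\section{Proof of Lemmas \ref{L1}, \ref{L2} and \ref{L3}}\label{sec5}

We use Talagrand's inequality \cite{T} in the following form. For a product measure on $[-M,M]^m$, a closed convex set $A$ and a measurable set $B$,
\begin{equation}\label{tal}
\P(A)\,\P(B)\le\exp\big(-\dist(A,B)^2/(16M^2)\big),
\end{equation}
where the distance is Euclidean.

\begin{proof}[Proof of Lemma \ref{L1}]
By \eqref{Y}, $Y=\cO(1)$ and $Y(x)-Y(y)=\cO((|x-y|/\ell)^{9/10})$. Put $\vartheta_1=\frac56$ and $\vartheta_2=\frac13$. Kolmogorov's continuity criterion and \eqref{X} show that, with probability at least $\frac34$, on $2Q$
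\[
|X|+|Y|\le C,\qquad|Y(x)-Y(y)|\le C\Big(\frac{|x-y|}\ell\Big)^{\vartheta_1},\qquad|X(x)-X(y)|\le C\Big(\frac{|x-y|}\ell\Big)^{\vartheta_2}.
\]
Lemmas \ref{L5} and \ref{L6} imply $\psi_r*T_j=\cO(\ell^{-2}(\ell/r)^{\vartheta_j-1/12})$ for $j=1,2$. By Markov's inequality, with probability at least $\frac34$,
\[
\sum_{j=1,2}\sum_r(r/\ell)^{\vartheta_j}\|\psi_r*T_j\|_{l^6(2Q)}\le C\ell^{-3/2}.
\]
Suppose that both events occur. Then $|T_3|\le C|\nabla Y|^2(|\nabla X|+|\nabla Y|)\le C\ell^{-2}$ on $Q$.

Let $w$ be supported in $Q$, so that $\|w\|\le C\ell\|\nabla w\|$. Put $f_1=\e^{2Y}w^2$ and $f_2=\phi^2w^2$. For $|h|_\infty\le r$, H\"older's inequality gives
\[
\|f_j\|_{6/5}\le C\ell\|\nabla w\|\|w\|_3,\qquad\|f_j(\cdot+h)-f_j\|_{6/5}\le C(r/\ell)^{\vartheta_j}\,\ell\|\nabla w\|\|w\|_3 .
\]
We use \eqref{tel} with $r=\ell$ and the inequality $\|w\|_3^2\le C\|w\|\|\nabla w\|$. By \eqref{dec},
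\[
\big|\ip{\phi\,(H-E_c)\phi,w^2}\big|\le C\|\nabla w\|^{3/2}\big(\ell^{-1}\|w\|\big)^{1/2}.
\]
Now \eqref{gs} and Young's inequality give \eqref{reg}, since the truncation error is less than $\ell^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
We work on the torus $\Z^d/(5n\ell\Z)^d$. That is, we keep the variables in a period cell containing $2Q$ and extend them periodically. For a coupling $\lambda'\in[0,\lambda]$ consider the equation
\begin{equation}\label{HJ}
\ell^{-2}W-\tfrac12\sum_e(\e^{\nabla_eW}-1)=-\lambda'V,\qquad\text{that is,}\qquad(H_0+\lambda'V)\e^W=-\ell^{-2}W\e^W .
\end{equation}
It is a lattice version of the discounted cell problem used in the homogenization of Hamilton--Jacobi equations. We show that $\osc W=\max W-\min W\le1$ with high probability.

\emph{Step 1: basic properties.} The derivative in $W$ of the left side of the first equation is
\[
\cA v=\ell^{-2}v-\tfrac12\sum_e\e^{\nabla_eW}\nabla_ev .
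\]
By the maximum principle, $\cA^{-1}$ preserves positivity and has norm at most $\ell^2$ on $l^\infty$. Hadamard's global inverse function theorem shows that \eqref{HJ} has a unique solution, smooth in $\lambda'V$. Differentiating twice along a line in $\omega$ gives $\cA W''=\frac12\sum_e\e^{\nabla_eW}(\nabla_eW')^2\ge0$. Thus each $W(x)$ is a convex function of $\omega$.

The maximum principle also gives $\ell^{-2}|W|\le C\lambda$. Averaging \eqref{HJ}, we get
\begin{equation}\label{avg}
0\le\tfrac12\sum_e\big[\e^{\nabla_eW}-1-\nabla_eW\big]=\ell^{-2}[W]+\lambda'[V]\le C\lambda .
\end{equation}

\emph{Step 2: a derivative bound.} Let $\Omega=\{\osc W\le1\}$, and let $B$ be a large constant. We claim that if $\delta$ is small enough, then on $\Omega$
\begin{equation}\label{der}
|\partial_hW(x)|<\tfrac1{10}\qquad\text{whenever }\|h\|_\infty\le2M,\quad\|h\|^2\le B\log\ell .
\end{equation}
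Here $\partial_hW=-\lambda'\cA^{-1}\sum_ih_iu_i$ is the derivative in $\omega$ in the direction $h$.

Put $\phi=\e^{W-\min W}\in[1,\e]$. The matrix $\phi^2\cA$ is symmetric, and its form is comparable to $\|\nabla v\|^2+\ell^{-2}\|v\|^2\ge c\|v\|_{2d/(d-2)}^2$. The same is true for $\cA-\frac12\ell^{-2}$. For a symmetric sub-Markov semigroup, this Sobolev inequality implies the $l^2\to l^\infty$ bound $Cs^{-d/4}$ \cite[Theorem 2.4.2]{D}. Hence
\[
\|\e^{-s\cA}\|_{2\to\infty}\le C(1+s)^{-d/4}\e^{-s/(2\ell^2)} .
\]
For $d\ge5$ we obtain
\[
|\partial_hW|\le C\lambda\int_0^\infty\min(1,s^{-d/4}\|h\|)\,ds\le C\lambda\|h\|^{4/d}\le C(B\delta)^{2/d}.
\]
For $d\le4$ put $\kappa=(\phi^2\cA)^{-1}\delta_x$, so that $\partial_hW(x)=-\lambda'\sum_ih_i\ip{u_i,\phi^2\kappa}$. We have
\[
\|\kappa\|^2\le\cA^{-2}(x,x)\le C\int_0^\infty s(1+s)^{-d/2}\e^{-s/(2\ell^2)}\,ds .
\]
For $d=4$ this is at most $C\log\ell$, so $|\partial_hW|^2\le CB\lambda^2\log^2\ell\le CB\delta^2$.

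For $d=3$ we have $\|\kappa\|^2\le C\ell$, and we use $\bar u=0$. This condition gives $\|(\ip{u_i,v})_i\|_p\le C\|\nabla v\|_p$ for all $v$ and $p=1,2$. Taking $v=f^2$ and $p=1$, we find $H_0+\lambda'V\ge\frac12H_0-C\lambda^2$. Also $[V]=0$, so $W\ge-1$ by \eqref{avg}. The identity $\ip{\kappa,\phi^2\cA\kappa}=\kappa(x)$ and the Sobolev inequality give $\|\nabla\kappa\|\le C$. By \eqref{gs} and \eqref{HJ} we therefore have $\ip{\phi\kappa,(H_0+\lambda'V)\phi\kappa}\le C$, and so $\|\nabla(\phi\kappa)\|^2\le C(1+\lambda^2\ell)$. The product rule gives $|\nabla(\phi^2\kappa)|\le C|\nabla(\phi\kappa)|+C|\nabla\kappa|$. Hence
\[
|\partial_hW|^2\le C\lambda^2(1+\lambda^2\ell)B\log\ell\le CB\delta .
\]
This proves \eqref{der} in all cases.

\emph{Step 3: concentration.} By convexity and \eqref{der}, the convex set $\{W(x)\le y\}$ is at distance at least $(B\log\ell)^{1/2}$ from $\Omega\cap\{W(x)\ge y+\frac1{10}\}$. If $\P(\Omega)>0$, let $m(x)$ be the smallest median of $W(x)$ conditioned on $\Omega$. It is $\Gamma$-periodic. Applying \eqref{tal} with $y=m(x)$ and with $y=m(x)-\frac1{10}$ gives
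\[
\P(\Omega)\,\P\big(\Omega\cap\{|W(x)-m(x)|\ge\tfrac1{10}\}\big)\le4\ell^{-B/(16M^2)} .
\]
The second factor is no larger than the first. So for large $B$,
\begin{equation}\label{conc}
\P\big(\Omega\cap\{\|W-m\|_\infty\ge\tfrac1{10}\}\big)\le\ell^{-4d}.
\end{equation}
On $\Omega$, \eqref{avg} gives $[|\nabla W|^2]\le C\lambda$, so $W$ oscillates by at most $C\sqrt\lambda$ on some period cell of $\Gamma$. If also $\|W-m\|_\infty<\frac1{10}$, then $\osc W\le\frac25+C\sqrt\lambda<\frac12$. Therefore
\begin{equation}\label{gap}
\P\{\tfrac12\le\osc W\le1\}\le\ell^{-4d}\qquad\text{for every }\lambda'\in[0,\lambda].
\end{equation}

\emph{Step 4: continuity in the coupling.} We have $W=0$ at $\lambda'=0$, and $|\partial_{\lambda'}W|\le C\ell^2$. If $\osc W>1$ at $\lambda'=\lambda$, the event in \eqref{gap} therefore occurs for a set of $\lambda'$ of length at least $c\ell^{-2}$. By Fubini's theorem this has probability at most $C\ell^{2-4d}$.

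Take $\lambda'=\lambda$ and define $E_*=-\ell^{-2}m(0)$. By \eqref{conc}, with probability at least $1-\ell^{-2d}$ we have $\osc W\le1$ and $|W-m(0)|\le2$. Then $|(H-E_*)\phi|\le2\ell^{-2}\phi$, and \eqref{gs} gives \eqref{reg}. On the same event, \eqref{avg} gives $E_*\le2\ell^{-2}+\lambda[V]$. Here $[V]=0$ if $\bar u=0$, while $\E([V]^2)\le C\ell^{-4}$ if $d\ge4$. Hence $E_*\le C\ell^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Let $Q$ have radius $\ell$, and let $A$ be the set of $\omega\in[-M,M]^{\Gamma\cap2Q}$ for which
\[
\ip{f,(H_Q-E_c)f}\ge2c\|f\|_6^2-C\lambda^4\|f\|^2\qquad\text{for all }f\in l^2(Q).
\]
It is closed and convex. Lemma \ref{L1} and the inequality $\|w\|_6\le C\|\nabla w\|$ show that $\P(A)\ge\frac12$. By \eqref{tal}, with probability at least $1-2\e^{-c\tau}$ we can write $\omega=\omega'+h$ with $\omega'\in A$ and $\|h\|^2\le\tau$. For such $h$,
\[
\lambda\Big|\sum_ih_i\ip{f,u_if}\Big|\le C\lambda\sqrt\tau\,\|f\|_4^2\le C\lambda\sqrt\tau\,\|f\|_6^{3/2}\|f\|^{1/2}\le c\|f\|_6^2+C\tau^2\lambda^4\|f\|^2 .
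\]
We apply this to the at most $CR^3$ cubes $Q_j$ that meet $\Lambda$. Since $\sum_j\|\chi_jf\|_6^2\ge\|f\|_6^2$, \eqref{ims} gives the first bound in \eqref{sob}.

The second bound follows from the first by an argument of Li and Yau \cite{LY}. Let $k_x=\e^{-sT}\delta_x\ge0$ and $\Theta(s)=\sum_x\|k_x\|^2=\mathrm{Tr}\,\e^{-2sT}$. We have $\sum_x\|k_x\|_1^2=\|\e^{-sT}\mathbf 1_\Lambda\|^2\le|\Lambda|$ and $-\Theta'\ge2c\sum_x\|k_x\|_6^2$. By H\"older's inequality,
\[
\Theta\le\Big(\sum_x\|k_x\|_6^2\Big)^{3/5}\Big(\sum_x\|k_x\|_1^2\Big)^{2/5}\le C(-\Theta')^{3/5}|\Lambda|^{2/5}.
\]
Integration gives $\Theta(s)\le C|\Lambda|s^{-3/2}$, and $\cN(T,t)\le\e^2\,\Theta(1/t)$.
\end{proof}

\appendix
\section{Bounds on the free Green function}\label{appA}

For $d=3$, \cite[Theorem 4.3.1]{LL} gives
\begin{equation}\label{A0}
G(x)=\frac1{2\pi|x|}+O(|x|^{-3}).
\end{equation}
In particular $|\nabla^jG(x)|\le C\ip{x}^{-1-j}$ for $j\le2$. Let $\chi$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $G^\ell=\chi(\cdot/\ell)G$, $G_1=\chi G$, and $G_\rho=(\chi(\cdot/\rho)-\chi(2\,\cdot/\rho))G$ for $\rho=2,4,\dots,\ell$. With $\theta=\delta_0-H_0G^\ell$, the product rule gives
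\begin{equation}\label{A1}
|\nabla^jG_\rho|\le C\rho^{-1-j}\mathbf 1_{|x|\le C\rho}\quad(j\le2),\qquad|\theta|\le C\ell^{-3}\mathbf 1_{|x|\le C\ell}.
\end{equation}
For $g=G^\ell*u$, assumption $(\mathcal U)$ then gives
\begin{equation}\label{A2}
|g(x)|\le\frac{C\e^{-c|x|/\ell}}{\ip x},\quad|\nabla g(x)|\le\frac C{\ip x^2},\quad\|g\|^2\le C\ell,\quad\|g(\cdot+h)-g\|^2\le C|h|.
\end{equation}
For $z=x-y\ne0$ we also have
\begin{equation}\label{A3}
S_{ee'}(x,y):=\sum_{i\in\Gamma}\nabla_eg(x-i)\nabla_{e'}g(y-i)=\frac{\bar u^2}{2\pi n}\,\partial_e\partial_{e'}|z|+O(|z|^{-3/2}+\ell^{-1}).
\end{equation}
To see this, let $\mathcal G(v)=1/(2\pi|v|)$. By \eqref{A0}, $\nabla_eg(v)=\bar u\,\partial_e\mathcal G(v)+O(|v|^{-3}+|v|^{-2}\mathbf 1_{|v|>\ell/2})$ for $v\ne0$. We substitute this and replace the sum by $n^{-1}$ times the integral. The total error is at most
\[
C\ell^{-1}+C\sum_v\ip v^{-3}\ip{v-z}^{-2}\le C\ell^{-1}+C|z|^{-2}\log(2|z|).
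\]
Finally, the Fourier transform gives $\int\partial_e\mathcal G(x-v)\,\partial_{e'}\mathcal G(y-v)\,dv=\partial_e\partial_{e'}|z|/(2\pi)$.

\section{Moment inequalities}

If $p\ge2$ and $\E(\xi'\,|\,\xi)=0$, then \cite[Proposition 2.1]{R}
\begin{equation}\label{rio}
\|\xi+\xi'\|_{L^p}^2\le\|\xi\|_{L^p}^2+(p-1)\|\xi'\|_{L^p}^2 .
\end{equation}
Applied to the martingale differences of a function $F$ of $\omega$, this gives
\begin{equation}\label{ES}
\|F-\E F\|_{L^p}^2\le(p-1)\sum_i\|D_iF\|_{L^p}^2 .
\end{equation}
Since $D_i$ annihilates $\E_iF\,\E_iF'$, we also have
\begin{equation}\label{leib}
\|D_i(FF')\|_{L^p}\le2\|D_iF\|_{L^{2p}}\|F'\|_{L^{2p}}+2\|F\|_{L^{2p}}\|D_iF'\|_{L^{2p}} .
\end{equation}

\begin{lemma}\label{L7}
Let $\xi_i$ be a centered function of $\omega_i$ with $|\xi_i|\le C$. Let $Z_i=\sum_{j\ne i}t_{ij}\omega_j$, where $\sum_jt_{ij}^2\le s^2$ and $s$ is at most a constant $s_0$. Then for nonrandom $v\in l^2(\Gamma)$ and $k=0,1,2$,
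\[
\sum_iv_i\xi_i\Big(\e^{2Z_i}-\sum_{0\le m<k}\frac{(2Z_i)^m}{m!}\Big)=\cO(\|v\|s^k).
\]
\end{lemma}

\begin{proof}
By approximation we may assume that there are finitely many variables. By Cauchy's estimates for the Taylor coefficients in $z$, it suffices to show that $F=\sum_iv_i\xi_i\e^{zZ_i}$ is $\cO(\|v\|)$ for complex $|z|\le4s_0/s$.

For a set $S$ of indices let $F_S=\prod_{i\in S}D_i\prod_{i\notin S}\E_i\,F$. Using \eqref{rio} for one variable after another, on the real and imaginary parts, we get
\[
\|F\|_{L^p}^2\le2\sum_S(p-1)^{|S|}\|F_S\|_{L^p}^2 .
\]
Let $m_{ij}=\E\,\e^{zt_{ij}\omega_j}=1+O(|zt_{ij}|^2)$. Then
\[
F_S=\sum_{i\in S}v_i\xi_i\prod_{j\in S\setminus\{i\}}(\e^{zt_{ij}\omega_j}-m_{ij})\prod_{j\notin S}m_{ij},
\]
and so $|F_S|^2\le C|S|\sum_{i\in S}v_i^2\prod_{j\in S\setminus\{i\}}C|zt_{ij}|^2$. Using $|S|\le2^{|S|}$ and summing over $S$, we obtain
\[
\|F\|_{L^p}^2\le C_p\sum_iv_i^2\prod_{j\ne i}\big(1+C_p|zt_{ij}|^2\big)\le C_p'\|v\|^2 .\qedhere
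\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A} M. Aizenman, Localization at weak disorder: some elementary bounds, \emph{Rev. Math. Phys.} 6 (1994).
\bibitem{CE} Z. Cao, A. Elgart, The weak localization for the alloy-type Anderson model on a cubic lattice, \emph{J. Stat. Phys.} 148 (2012); arXiv:1108.0196.
\bibitem{Ch} V. Chulaevsky, From fixed-energy localization analysis to dynamical localization: an elementary path, \emph{J. Stat. Phys.} 154 (2014).
\bibitem{D} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge Univ. Press, 1989.
\bibitem{DK} H. von Dreifus, A. Klein, A new proof of localization in the Anderson tight binding model, \emph{Comm. Math. Phys.} 124 (1989).
\bibitem{E} A. Elgart, Lifshitz tails and localization in the three-dimensional Anderson model, \emph{Duke Math. J.} 146 (2009).
\bibitem{ESS} A. Elgart, M. Shamis, S. Sodin, Localisation for non-monotone Schr\"odinger operators, \emph{J. Eur. Math. Soc.} 16 (2014).
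\bibitem{FS} J. Fr\"ohlich, T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983).
\bibitem{GUZ} M. Gubinelli, B. Ugurcan, I. Zachhuber, Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions, \emph{Stoch. PDE Anal. Comput.} 8 (2020).
\bibitem{HL} M. Hairer, C. Labb\'e, A simple construction of the continuum parabolic Anderson model on $\R^2$, \emph{Electron. Commun. Probab.} 20 (2015).
\bibitem{HaL} B. I. Halperin, M. Lax, Impurity-band tails in the high-density limit. I, \emph{Phys. Rev.} 148 (1966).
\bibitem{HsL} Y.-S. Hsu, C. Labb\'e, Asymptotic of the smallest eigenvalues of the continuous Anderson Hamiltonian in $d\le3$, \emph{Stoch. PDE Anal. Comput.} 11 (2023).
\bibitem{Ki} W. Kirsch, An invitation to random Schr\"odinger operators, \emph{Panor. Synth\`eses} 25 (2008).
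\bibitem{KSS} W. Kirsch, P. Stollmann, G. Stolz, Anderson localization for random Schr\"odinger operators with long range interactions, \emph{Comm. Math. Phys.} 195 (1998).
\bibitem{K1} F. Klopp, Localization for some continuous random Schr\"odinger operators, \emph{Comm. Math. Phys.} 167 (1995).
\bibitem{K2} F. Klopp, Weak disorder localization and Lifshitz tails, \emph{Comm. Math. Phys.} 232 (2002).
\bibitem{La} C. Labb\'e, The continuous Anderson Hamiltonian in $d\le3$, \emph{J. Funct. Anal.} 277 (2019).
\bibitem{LL} G. Lawler, V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge Univ. Press, 2010.
\bibitem{LPTV} K. Leonhardt, N. Peyerimhoff, M. Tautenhahn, I. Veseli\'c, Wegner estimate and localization for alloy-type models with sign-changing exponentially decaying single-site potentials, arXiv:1309.0109.
\bibitem{LY} P. Li, S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} 88 (1983).
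\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis, A diagram-free approach to the stochastic estimates in regularity structures, \emph{Invent. Math.} 237 (2024).
\bibitem{MZ} T. Matsuda, W. van Zuijlen, Anderson Hamiltonians with singular potentials, arXiv:2211.01199.
\bibitem{O} OpenAI, Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three, preprint (2026), github.com/openai/math.
\bibitem{R} E. Rio, Moment inequalities for sums of dependent random variables under projective conditions, \emph{J. Theoret. Probab.} 22 (2009).
\bibitem{S} T. Spencer, Lifshitz tails and localization, unpublished notes (1993).
\bibitem{T} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. IH\'ES} 81 (1995).
\bibitem{Tr} J. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012).
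\bibitem{W} W.-M. Wang, Localization and universality of Poisson statistics for the multidimensional Anderson model at weak disorder, \emph{Invent. Math.} 146 (2001).
\end{thebibliography}

\end{document}
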